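# How close can a minimal hypersurface be to an equator?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge and Li proved lower bounds for the height functions of closed minimal hypersurfaces of $\mathbb S^{n+1}$. Their bounds need either constant scalar curvature, control of the curvature, or an ineffective compactness argument in dimensions $n\le6$. We prove that the mean distance from a non-equatorial embedded minimal hypersurface to any equator is at least $c\,e^{-g/4}$ for surfaces of genus $g$, and at least $c_n\,\mathrm{Index}^{-1/(n-2)}$ in every dimension $n\ge3$. The exponents are optimal for $n=2,3$. For constant scalar curvature, we extend their sharp inequality to higher moments and show that its extremal value is isolated, uniformly in $n$.

## 1. Introduction

Let $M^n$, $n\ge2$, be a closed connected minimal hypersurface of the unit sphere $\mathbb S^{n+1}\subset\mathbb R^{n+2}$. **Throughout, $M$ is not totally geodesic.** Write $V$ for its volume, $\langle f\rangle=V^{-1}\int_Mf$ for averages, $A$ for the shape operator, $S=|A|^2$, and $\operatorname{Ind}M$ for the Morse index. For a unit vector $a$, let $\varphi_a=x\cdot a$.

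### Known results

Ge and Li [GL, Theorems 2.8, 2.9, 2.12 and Corollary 2.10] proved the following.

1. If $S$ is constant, then $\inf_a\langle\varphi_a^2\rangle\ge\frac1{2n}$. Equality holds exactly for the Clifford torus $\mathcal C=S^1(\sqrt{1/n})\times S^{n-1}(\sqrt{(n-1)/n})$.
2. In general, $\langle\varphi_a^2\rangle\ge\langle S\rangle/(2n\max S)$. There is a similar bound in terms of $\langle S\rangle^2/\langle S^2\rangle$.
3. If $M$ is embedded and $n\le6$, then $\langle\varphi_a^2\rangle\ge C(V,\operatorname{Ind}M)>0$. For $n=2$ the constant depends only on the genus.

Let $r(g)$ be the infimum of the radii of those tubular neighbourhoods of an equator of $\mathbb S^3$ that contain a non-equatorial closed embedded minimal surface of genus at most $g$. Result 3 gives their spherical Bernstein theorem, $r(g)>0$. It rests on the compactness theorems of Choi–Schoen and Sharp and gives no rate.

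The closest quantitative work I know is that of Karpukhin, McGrath and Stern [KMS]. For certain reflection-symmetric, eigenvalue-maximizing surfaces in $\mathbb S^3$, they prove an area deficit $8\pi-V\ge e^{-C|\chi(M)|}$ with $C$ unspecified, as well as upper bounds for the mean distance to an equator.

### New results

**Theorem 1.** *Let $M$ be embedded. For every unit vector $a$,*
$$
\langle|\varphi_a|\rangle\ \ge\ \theta(M):=
\begin{cases}
c_2\,e^{-g/4}, & n=2,\ g=\operatorname{genus}M,\\[2pt]
c_n\,(\operatorname{Ind}M)^{-1/(n-2)}, & n\ge3,
\end{cases}
$$
*where $c_n>0$ depends only on $n$. Consequently $\langle\varphi_a^2\rangle\ge\theta(M)^2$, and $M$ lies in no geodesic ball of radius less than $\frac\pi2+\frac12\theta(M)$.*

The consequences follow from Cauchy–Schwarz and from $\langle|\varphi_a|\rangle\le2\max\varphi_a$, which holds because $\int\varphi_a=0$.

Theorem 1 removes the restriction $n\le6$ and the dependence on the volume from result 3, and gives explicit rates. It also strengthens $L^2$ to $L^1$, and so excludes slightly enlarged hemispheres as well as thin zones. Comparison with the examples of Kapouleas–McGrath [KM] and Kapouleas–Zou [KZ] gives the following.

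**Corollary 2.** *We have $\displaystyle\lim_{g\to\infty}g^{-1}\log r(g)=-\tfrac14$. For $n=3$, Theorem 1 is optimal up to the value of $c_3$.*

I do not prove optimality for $n\ge4$. The last theorem strengthens result 1.

**Theorem 3.** *Let $M$ be immersed with constant $S$. For every unit vector $a$ and every integer $1\le k\le n$,*
$$\langle\varphi_a^{2k}\rangle\ge\binom{2k}{k}(4n)^{-k}.$$
*Equality holds on $\mathcal C$ when $a$ lies in the plane of the circle factor. If the image of $M$ is not congruent to $\mathcal C$, the right side can be multiplied by $1+\frac1{2000}$.*

The displayed inequality for $k=1$ is that of Ge and Li. The cases $k\ge2$ are new, and so is the gap, even for $k=1$. The number $1/2000$ is not optimized.

## 2. Preliminaries

The letters $c,C$ denote positive constants depending only on $n$, and $B_r$ denotes a Euclidean ball. Embedded hypersurfaces have a unit normal $\nu$. In Theorem 3 we pass to a double cover if necessary.

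Fix $a$ and put
$$\varphi=x\cdot a,\qquad\psi=\nu\cdot a,\qquad w=\sqrt{1-\psi^2}=|a-\psi\nu|,\qquad\alpha=\tfrac{n-1}n .$$
The standard identities (see [GL, §3]) are
$$
\begin{gathered}
\nabla\psi=-A\nabla\varphi,\qquad \nabla^2\varphi=-\varphi I+\psi A,\qquad w^2=\varphi^2+|\nabla\varphi|^2,\\
\Delta\varphi=-n\varphi,\qquad\Delta\psi=-S\psi .
\end{gathered}\tag{2.1}
$$
Since $A$ is trace free, each principal curvature satisfies $\lambda^2\le\alpha S$. Hence
$$|\nabla\psi|^2\le\alpha S|\nabla\varphi|^2\le\alpha Sw^2,\qquad\int w^2=(n+1)\int\varphi^2.\tag{2.2}$$

We use the following known facts.

**(F1)** We have $|M\cap B_r|\le CVr^n$ and $\max|\varphi|\le C\int|\varphi|$. These follow from the monotonicity formula and the mean value inequality on the minimal cone over $M$, on which $|x\cdot a|$ is subharmonic.

**(F2)** $V\ge(1+\delta_n)|\mathbb S^n|$ for some $\delta_n>0$ [CLY].

**(F3)** If $M$ is embedded, the first nonzero eigenvalue of its Laplacian is at least $n/2$ [CW].

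**(F4)** If $M$ is embedded, then $|\int_M\nu|\le|\mathbb S^n|$. Indeed, write $M=\partial W$. For a unit vector $b$, the divergence theorem gives
$$\Big|\int_M\nu\cdot b\Big|=(n+1)\Big|\int_Wx\cdot b\Big|\le(n+1)\int_{\{x\cdot b>0\}}x\cdot b=|\mathbb S^n|.$$

**(F5)** (Grigor'yan–Netrusov–Yau [GNY], following Korevaar.) There is $c_*=c_*(n)>0$ with the following property. Given a finite non-atomic Borel measure $\mu\neq0$ on $\mathbb R^{n+2}$ and an integer $\ell\ge1$, there are $\ell$ annuli $\mathcal A_i=\{r_i\le|x-p_i|<R_i\}$, with $r_i\ge0$, such that $\mu(\mathcal A_i)\ge c_*\mu(\mathbb R^{n+2})/\ell$ and the annuli $2\mathcal A_i=\{r_i/2\le|x-p_i|<2R_i\}$ are pairwise disjoint.

**(F6)** A compact surface $U\subset\mathbb R^4$ with piecewise smooth boundary satisfies $|U|^{1/2}\le C(|\partial U|+\int_U|H|)$ [MS].

## 3. Proof of Theorem 1 for $n\ge3$

Let $Q(f)=\int\big(|\nabla f|^2-(S+n)f^2\big)$ be the index form. We start with a form of Schoen's tilt inequality (compare [SS, Lemma 1]).

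**Lemma 4.** *For every Lipschitz function $\eta$,*
$$Q(w\eta)\le\int w^2|\nabla\eta|^2-\frac1n\int S\eta^2 .$$

*Proof.* The function $w$ is Lipschitz, $w^2$ is smooth, and $\{w=0\}\subset\{\varphi=0\}$ has measure zero. Integration by parts gives
$$Q(w\eta)=\int w^2|\nabla\eta|^2+\int\eta^2\Big(|\nabla w|^2-\tfrac12\Delta w^2-(S+n)w^2\Big).$$
We have $-\frac12\Delta w^2=|\nabla\psi|^2-S\psi^2$ and $|\nabla w|^2=\psi^2|\nabla\psi|^2/w^2$. So the bracket equals $|\nabla\psi|^2/w^2-S-nw^2$, which is at most $-S/n$ by (2.2). ∎

**A definite amount of curvature lies near the equator.** Put $\varepsilon=\langle|\varphi|\rangle>0$, and let $K\ge1$ be a dimensional constant to be chosen. Define
$$h=K\varepsilon,\qquad Z=\{|\varphi|<2h\},\qquad\beta=\min\{1,(2-|\varphi|/h)_+\}.$$
Testing $\Delta\varphi=-n\varphi$ against the truncation of $\varphi$ at $\pm2h$ gives $\int_Z|\nabla\varphi|^2\le2nh\varepsilon V$. Also $\varphi^2\le2h|\varphi|$ on $Z$. With Markov's inequality, we obtain
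$$\int|\nabla\beta|^2\le\frac{2nV}K,\qquad\int_Zw^2\le2(n+1)K\varepsilon^2V,\qquad|\{\beta\ne1\}|\le\frac VK.\tag{3.1}$$

Apply (F3) to the components of $\beta\nu$. Since $|\nabla(\beta\nu)|^2=S\beta^2+|\nabla\beta|^2$, facts (F2) and (F4) give
$$\langle S\beta^2\rangle+\frac{2n}K\ge\frac n2\left[1-\frac1K-\Big(\frac1{1+\delta_n}+\frac1K\Big)^2\right].$$
Hence there are $\sigma,K_0>0$, depending only on $n$, with $\langle S\beta^2\rangle\ge\sigma$ whenever $K\ge K_0$. Fix $K=\max\{1,K_0,24n^2/(c_*\sigma)\}$.

**Disjoint test functions.** Let $k=\operatorname{Ind}M+1$. Apply (F5) to the measure $S\beta^2\,dV$ with $\ell=3k$. Each annulus has measure at least $c_*\sigma V/(3k)$. By (3.1) and disjointness, at least $k$ of the annuli satisfy both
$$\int_{2\mathcal A_i}|\nabla\beta|^2\le\frac{2nV}{Kk}\qquad\text{and}\qquad\int_{Z\cap2\mathcal A_i}w^2\le\frac{2(n+1)K\varepsilon^2V}k.\tag{3.2}$$

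Let $\eta_i$ be the piecewise linear radial cutoff equal to $1$ on $\mathcal A_i$ and to $0$ outside $2\mathcal A_i$. By (F1), $\int|\nabla\eta_i|^n\le CV$.

The $k$ functions $w\beta\eta_i$ are nonzero on pairwise disjoint sets, so they are $Q$-orthogonal. Since $k>\operatorname{Ind}M$, one of them has $Q\ge0$. For that $i$, Lemma 4 and (3.2) give
$$\frac{c_*\sigma V}{3nk}\le\int w^2|\nabla(\beta\eta_i)|^2\le2\int_Zw^2|\nabla\eta_i|^2+\frac{4nV}{Kk}.$$
By the choice of $K$, the last term is at most half of the left side. Hölder's inequality, $w^{2n/(n-2)}\le w^2$ and (3.2) now give
$$\frac Vk\le CV^{2/n}\Big(\frac{\varepsilon^2V}k\Big)^{(n-2)/n}.$$
The volume cancels, leaving $\varepsilon\ge ck^{-1/(n-2)}$. Since $Q(1)<0$, we have $k\le2\operatorname{Ind}M$. This proves the theorem for $n\ge3$. ∎

**Remark.** Embeddedness was used only to bound $\langle S\beta^2\rangle$ from below. With $\beta\equiv1$ and $Z=M$, the same argument shows that every two-sided immersed $M$ satisfies
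$$\langle\varphi_a^2\rangle\ge c\,\langle S\rangle^{n/(n-2)}(\operatorname{Ind}M)^{-2/(n-2)}.$$

## 4. Proof of Theorem 1 for $n=2$

By the Gauss equation and Gauss–Bonnet,
$$\int S=2V+8\pi(g-1).\tag{4.1}$$
Put $V_0=256\pi$.

### 4.1. The case $V\ge V_0$

For $0<t<1$, test $\Delta\psi=-S\psi$ against $\psi/\max\{w^2,t^2\}$. This gives
$$\int_{w>t}\frac{S\psi^2}{w^2}+\frac1{t^2}\int_{w\le t}S\psi^2=\int_{w>t}\frac{1+\psi^2}{w^4}|\nabla\psi|^2+\frac1{t^2}\int_{w\le t}|\nabla\psi|^2 .$$
Using $|\nabla\psi|^2\le Sw^2/2$, we get $\int_{w\le t}S\psi^2\le\frac12t^2\int S$. Since $\psi^2+w^2=1$,
$$\int_{w\le t}S\le\frac32\,t^2\int S.\tag{4.2}$$

Set $\rho^2=100\langle w^2\rangle=300\langle\varphi^2\rangle$ and $L=\log(1/\rho)$. We may assume $L\ge1$, since otherwise $\langle|\varphi|\rangle\ge\langle\varphi^2\rangle\ge c$. We have
$$\min\{w^{-2},\rho^{-2}\}=1+\int_\rho^12t^{-3}\,\mathbf 1_{\{w\le t\}}\,dt,$$
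so (4.2) gives $\int_{w>\rho}S/w^2\le(1+3L)\int S$.

Consider the Lipschitz function
$$\eta=\operatorname{sgn}(\psi)\min\{1,L^{-1}\log(1/w)\}.$$
Since $|\nabla w|^2\le S/2$, it satisfies $\int|\nabla\eta|^2\le\frac2L\int S$.

The set $\{w>\rho\}$ has area at most $V/100$, and on it $|\eta-\psi|\le1$. Off this set, $|\eta|=1$ and $|\eta-\psi|\le w^2$. Thus $\langle\eta^2\rangle\ge0.99$ and, by (F4), $|\langle\eta\rangle|\le0.02+4\pi/V$. The variance of $\eta$ therefore exceeds $1/2$. By (F3) and (4.1),
$$\frac V2\le\frac2L(2V+8\pi g),\qquad\text{so}\qquad L\le8+\frac{32\pi g}V\le8+\frac g8 .$$
Hence $\langle|\varphi|\rangle\ge\langle\varphi^2\rangle=e^{-2L}/300\ge ce^{-g/4}$.

### 4.2. The case $V\le V_0$

Now put $\varepsilon=\max|\varphi|$. By (F1), $\varepsilon\le C\langle|\varphi|\rangle$, so it suffices to prove $\varepsilon\ge ce^{-g/4}$.

Let $m_0\ge V_0$ be a large absolute integer and put $m=g+m_0$. Suppose for contradiction that
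$$\varepsilon\le e^{-m/4-m_0}.\tag{4.3}$$
All constants $C,C_i$ below are independent of $m_0$. By taking $m_0$ large we make $m\varepsilon$ as small as we wish, uniformly in $g$.

Let $\mathbb S^2=\{x\cdot a=0\}$, and let $P:M\to\mathbb S^2$ be the projection along meridians,
$$P(x)=\frac{x-\varphi a}{\sqrt{1-\varphi^2}}.$$
The meridian through $x$ has direction $a-\varphi x$, so $P$ is a local diffeomorphism wherever $\psi\ne0$.

We will show that $M$ consists of at least two disjoint graphs away from at most $m$ tiny disks. The complement of such disks is unstable, and this will be the contradiction.

**Step 1. Covering the steep part of $M$.** By (2.2), (4.1) and Cauchy–Schwarz,
$$\int w^2\le C\varepsilon^2,\qquad\int|\nabla\psi|\le C\sqrt m\,\varepsilon.$$
By the coarea formula and Sard's theorem, there is $t\in(\frac12,\frac34)$ such that $U=\{|\psi|\le t\}$ has smooth boundary of length at most $C\sqrt m\,\varepsilon$. Also $|U|\le C\varepsilon^2$. So the measure $\mu=\mathcal H^1|_{\partial U}+\mathcal H^2|_U$ has mass at most $C\sqrt m\,\varepsilon$.

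We argue as in Topping's diameter estimate [T]. Fix $p\in U$ and let $v(r)=|U\cap B_r(p)|$. The mean curvature vector of $M$ in $\mathbb R^4$ has length $2$. By (F6) and the coarea formula, there is $C_0\ge1$ such that
$$\sqrt{v(r)}\le C_0\big(v'(r)+\mu(B_r(p))\big)\quad\text{for a.e. }r.$$
Put $\gamma=(4C_0)^{-2}$, and suppose that $\mu(B_r(p))\le\gamma r$ for all $r$. We have $v(r)\ge\gamma r^2$ for small $r$. If this holds on $(0,r_*)$, then $v'\ge3\gamma r$ a.e. there, so $v(r_*)\ge\frac32\gamma r_*^2$. Since $v$ is nondecreasing, the inequality $v\ge\gamma r^2$ then persists beyond $r_*$. It therefore holds for all $r$, which is absurd.

So each $p\in U$ has a radius $r_p$ with $\mu(B_{r_p}(p))>\gamma r_p$. By compactness and Vitali's lemma, finitely many balls centred on $U$, of total radius at most $C\sqrt m\,\varepsilon$, cover $U$.

Project these balls by the uniformly Lipschitz map $P$, and enclose the images in round disks. Whenever two disks have intersecting closures, replace them by one disk that contains both and whose radius is at most the sum of their radii. We obtain finitely many open round disks $D_i\subset\mathbb S^2$, with centres $y_i$, radii $r_i$ and disjoint closures, such that
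$$\sum r_i\le C\sqrt m\,\varepsilon,\qquad|\psi|>\tfrac12\ \text{ on }P^{-1}(\Omega),\qquad\Omega:=\mathbb S^2\setminus\bigcup D_i.\tag{4.4}$$

**Step 2. The sheets.** The set $\Omega$ is connected, and $P^{-1}(\Omega)\to\Omega$ is a covering with some number $N\ge0$ of sheets. Since $M$ is embedded, latitude strictly orders each fibre. Thus $P^{-1}(\Omega)$ is the union of the graphs $y\mapsto\cos f_j(y)\,y+\sin f_j(y)\,a$ of smooth functions $f_1<\dots<f_N$ on $\Omega$.

The area element of such a graph is $F(f,\nabla f)$, where
$$F(z,\xi)=\cos z\,\sqrt{\cos^2z+|\xi|^2}.$$
On the graph, $\psi^2=\cos^4f/(\cos^2f+|\nabla f|^2)$. By (4.4) this gives $|\nabla f_j|\le2w\le2$. Also $|f_j|\le2|\varphi|\le2w$ and $F\ge\frac12$. It follows that
$$N\le V_0,\qquad\sum_j\int_\Omega\big(f_j^2+|\nabla f_j|^2\big)\le C\varepsilon^2.\tag{4.5}$$

**Step 3. At most $m$ disks are needed.** The compact orientable surface $M_i=P^{-1}(\overline{D_i})$ has $N$ boundary circles, each mapped homeomorphically onto $\partial D_i$. It has no closed component, because $\varphi_{y_i}>0$ on $M_i$, while $\int_M\varphi_{y_i}=0$ and $M$ is connected.

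Call $D_i$ *trivial* if all components of $M_i$ are disks. Then $\chi(M_i)=N$ if $D_i$ is trivial, and $\chi(M_i)\le N-2$ otherwise. Additivity of the Euler characteristic gives
$$2-2g=2N-\sum_i\big(N-\chi(M_i)\big).$$
So at most $g+N-1\le m$ disks are nontrivial.

We claim that $|\psi|>\frac12$ over every trivial disk. We use Radó's classical argument. Let $T$ be a disk component of $M_i$, and suppose $\psi(p)=0$ at some $p\in T$, necessarily an interior point. Put $b=\nu(p)$, so that $b\perp a$.

The nonzero eigenfunction $\varphi_b$ vanishes at $p$ together with its gradient. By the local structure of nodal sets [Ch], $p$ is surrounded by at least four sectors on which $\varphi_b$ alternates in sign.

On $T$, the quotient $\varphi_b/\varphi_{y_i}$ solves
$$\operatorname{div}\big(\varphi_{y_i}^2\nabla(\varphi_b/\varphi_{y_i})\big)=0.$$
By the maximum principle, every component of $T\cap\{\pm\varphi_b>0\}$ meets $\partial T$. The sign of $\varphi_b(x)$ is that of $P(x)\cdot b$, and $\partial D_i$ is a round circle. So each set $\partial T\cap\{\pm\varphi_b>0\}$ is connected, and hence so is each set $T\cap\{\pm\varphi_b>0\}$.

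Join two different positive sectors by a simple arc in $\{\varphi_b>0\}$, and close it up through $p$. The resulting Jordan curve in the disk $T$ separates two negative sectors. This is a contradiction.

Thus $\psi$ has no zero on $T$. Then $|\psi|$ is superharmonic by (2.1), and the minimum principle proves the claim.

Discard the trivial disks and enlarge $\Omega$ accordingly. Property (4.4) is preserved, and therefore so is Step 2. At most $m$ disks remain.

**Step 4. There are at least two sheets.** Each $M_i$ lies in $B_{r_i+3\varepsilon}(y_i)$, and $F(z,\xi)\le1+|\xi|^2$. By (F1), (4.4) and (4.5),
$$V\le4\pi N+C\varepsilon^2+C\sum_i(r_i+\varepsilon)^2\le4\pi N+Cm\varepsilon^2 .$$
For $m_0$ large, (F2) forces $N\ge2$.

**Step 5. An approximate stability inequality.** We claim that every Lipschitz function $\zeta$ on $\mathbb S^2$ that vanishes on $\bigcup D_i$ satisfies
$$2\int\zeta^2\le\int|\nabla\zeta|^2+C\varepsilon^2\big\|\zeta^2+|\nabla\zeta|^2\big\|_\infty .\tag{4.6}$$

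Write $Ju=(u,\nabla u)$ and $h=f_2-f_1>0$. Define the field of symmetric bilinear forms
$$\mathsf H=\int_0^1D^2F(Jf_1+sJh)\,ds.$$
Subtracting the weak minimal surface equations of $f_1$ and $f_2$ gives $\int_\Omega\mathsf H(Jh,Ju)=0$ for every Lipschitz $u$ vanishing on $\partial\Omega$. With $\omega=\zeta/h$, we have the pointwise identity
$$\mathsf H(J\zeta,J\zeta)=\mathsf H\big(Jh,J(h\omega^2)\big)+h^2\,\mathsf H\big((0,\nabla\omega),(0,\nabla\omega)\big).$$
The last term is nonnegative because $F$ is convex in $\xi$. So $\int_\Omega\mathsf H(J\zeta,J\zeta)\ge0$.

The function $F$ is smooth and even on $\{|z|\le\frac12,\ |\xi|\le2\}$, and $D^2F(0)=\operatorname{diag}(-2,1,1)$. Hence
$$|\mathsf H-D^2F(0)|\le C\big(|Jf_1|^2+|Jf_2|^2\big),$$
and (4.6) follows from (4.5).

**Step 6. A logarithmic cutoff.** Add disks of radius zero, if necessary, so that there are exactly $m$. Put
$$R=\frac1{\sqrt m},\qquad s_i=r_i+\frac\varepsilon{\sqrt m},\qquad L_i=\log\frac R{s_i},\qquad\Lambda=\sum_{i=1}^m\frac1{L_i}.$$
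By (4.4),
$$\frac1m\sum_i\frac{s_i}R\le C_1\varepsilon.\tag{4.7}$$
For $m_0$ large, (4.3) gives $L_i\ge\log\frac1{C_1m\varepsilon}\ge\frac m8\ge2$. In particular $\Lambda\le8$.

Let $d_i$ be the distance from $y_i$ in $\mathbb S^2$, and define
$$\zeta_i=\min\{1,L_i^{-1}\log_+(d_i/s_i)\},\qquad\zeta=\min_i\zeta_i.$$
Then $\zeta$ vanishes on the disks, and
$$\int|\nabla\zeta|^2\le2\pi\Lambda,\qquad|\nabla\zeta|\le\frac8{\sqrt m\,\varepsilon}.$$
Moreover,
$$\int(1-\zeta^2)\le2\sum_i\int(1-\zeta_i)\le2\Lambda\int_0^R2\pi r\log\frac Rr\,dr=\pi R^2\Lambda\le\frac{8\pi}m .$$
Substituting into (4.6) gives $8\pi\le2\pi\Lambda+C/m$, that is,
$$\Lambda\ge4-C_2/m.\tag{4.8}$$

On the other hand, $t\mapsto1/\log(1/t)$ is increasing and concave on $(0,e^{-2}]$. For $m_0\ge2\log C_1$, Jensen's inequality, (4.7) and (4.3) give
$$\Lambda\le\frac m{\log\frac1{C_1\varepsilon}}\le\frac m{m/4+m_0/2}=4-\frac{8m_0}{m+2m_0}\le4-\frac{8m_0}{3m}.$$
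This contradicts (4.8) once $m_0>C_2$. So (4.3) fails, and $\varepsilon>e^{-5m_0/4}e^{-g/4}$. Theorem 1 is proved. ∎

## 5. Optimality: proof of Corollary 2

This is the only section that uses the gluing constructions. We state the properties of the examples that we take from them.

**Surfaces.** Fix $k\ge2$. For every large $m$, Kapouleas and McGrath [KM] construct an embedded minimal surface of genus $2km-1$. It consists of two copies of the equator, joined by $m$ catenoidal necks on each of $2k$ parallel circles. As $m\to\infty$, the neck sizes and the maximal distance to the equator are
$$\exp\Big(-(1+o(1))\frac m{2F_k}\Big).$$

Here $F_k>0$ is the flux of their balanced rotationally invariant solution $\phi$. This is a bounded, positive, even, continuous function on $\mathbb R$. It solves $\phi''+2\operatorname{sech}^2(s)\,\phi=0$ away from points $\pm s_1,\dots,\pm s_k$, where $0<s_1<\dots<s_k$. At each of these points $G=-\phi'/\phi$ jumps from $F_k$ to $-F_k$.

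We estimate $F_k$. Between jumps, $G'=2\operatorname{sech}^2s+G^2$. Since $G(0)=0$, we have $|G|\le F_k$ on $[0,s_k]$.

On $(s_k,\infty)$, boundedness forces $\phi$ to be a multiple of $\tanh s$, so $G=-2/\sinh2s$. Thus $F_k=2/\sinh2s_k\le1/s_k$ and $\int_{s_k}^\infty G^2\le\int_{s_k}^\infty G'=F_k$. Integrating the equation for $G$ over $(0,\infty)$ gives
$$2kF_k=2+\int_0^\infty G^2\le2+F_k^2s_k+F_k\le2+2F_k.$$
So $F_k\le1/(k-1)$. Since $r(g)$ is nonincreasing,
$$\limsup_{g\to\infty}\frac{\log r(g)}g\le-\frac1{4kF_k}\le-\frac{k-1}{4k}.$$
Let $k\to\infty$. Together with the bound $r(g)\ge c_2e^{-g/4}$ from Theorem 1, this gives the limit $-\frac14$.

**Dimension three.** For large $m$, Kapouleas and Zou [KZ] construct an embedded minimal doubling $M_m\subset\mathbb S^4$ of the equator. It has $m^2$ necks of size comparable to $m^{-2}$, and it lies within distance $Cm^{-2}$ of the equator. Let $d$ be the distance to the set of neck centres. Where $d\le Cm^{-2}$, each neck is $C^2$-close after rescaling to a fixed compact piece of a catenoid. Elsewhere $M_m$ consists of two graphs with bounded gradient.

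Interior estimates give $|A|\le Cm^{-2}d^{-2}$ on the graphs. Therefore
$$\int_{M_m}|A|^3\le Cm^2\Big(1+m^{-6}\int_{m^{-2}}^{\pi}r^{-4}\,dr\Big)\le Cm^2 .$$
The Cheng–Tysk bound $\operatorname{Ind}M\le C\int(1+S)^{n/2}$, valid for $n\ge3$ [CT], gives $\operatorname{Ind}M_m\le Cm^2$. Thus $\max|\varphi_a|\le C/\operatorname{Ind}M_m$ when $a$ is the pole of the equator. Theorem 1 also gives $\operatorname{Ind}M_m\ge cm^2$, so the indices tend to infinity. ∎

## 6. Proof of Theorem 3

### 6.1. Higher moments

Put $u=n\varphi^2$, $v=\psi^2/\alpha$, $a_k=\langle u^k\rangle$ and $b_k=\langle v^k\rangle$, with $a_0=b_0=1$. By (2.1),
$$|\nabla\varphi|^2=1-u+\alpha(u-v)=1-v-(1-\alpha)(u-v).$$
Test the equations for $\varphi$ and $\psi$ against $\varphi^{2k-1}$ and $\psi^{2k-1}$. Since $S$ is a positive constant, (2.2) gives
$$a_k=(2k-1)\langle u^{k-1}|\nabla\varphi|^2\rangle,\qquad b_k\le(2k-1)\langle v^{k-1}|\nabla\varphi|^2\rangle.$$
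Equivalently,
$$\tfrac{2k}{2k-1}\,a_k=a_{k-1}+\alpha\langle(u-v)u^{k-1}\rangle,\tag{6.1}$$
$$\tfrac{2k}{2k-1}\,b_k\le b_{k-1}-(1-\alpha)\langle(u-v)v^{k-1}\rangle.\tag{6.2}$$

For $u,v\ge0$ and $1\le k\le n$, we claim that
$$(u-v)\big(\alpha u^{k-1}+(1-\alpha)v^{k-1}\big)\ge\frac{u^k-v^k}k.\tag{6.3}$$
The left side is nondecreasing in $\alpha$, and $\alpha\ge1-\frac1k$. At $\alpha=1-\frac1k$, the difference of the two sides is
$$\frac1k\sum_{j=0}^{k-2}u^{k-1-j}(u-v)(u^j-v^j)\ge0,$$
which proves the claim.

Subtracting (6.2) from (6.1) and using (6.3), we get
$$\Big(\frac{2k}{2k-1}-\frac1k\Big)(a_k-b_k)\ge a_{k-1}-b_{k-1}.$$
By induction, $a_k\ge b_k$ for $k\le n$. By convexity, $\langle(u-v)u^{k-1}\rangle\ge(a_k-b_k)/k\ge0$. So (6.1) gives $a_k\ge\frac{2k-1}{2k}a_{k-1}$. Therefore
$$2n\langle\varphi^2\rangle\ge1,\qquad\langle\varphi^{2k}\rangle\ge2n\langle\varphi^2\rangle\binom{2k}k(4n)^{-k}.\tag{6.4}$$
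On $\mathcal C$, with $a$ in the plane of the circle, $\varphi=n^{-1/2}\cos\vartheta$ and equality holds.

### 6.2. The gap

Assume that the image of $M$ is not congruent to $\mathcal C$, and put $p=\langle\varphi^2\rangle$. By (6.4), it suffices to prove $2np\ge1+\frac1{2000}$.

If $S\le n$, the image is a minimal Clifford product $S^j\times S^{n-j}$ [CdCK], here with $2\le j\le n/2$. Direct integration gives $p\ge\frac j{n(j+1)}\ge\frac2{3n}$.

Now let $S>n$. This cannot happen for $n=2$: a surface with constant $S>0$ has no umbilics, so its Euler characteristic vanishes, and Gauss–Bonnet gives $S=2$. For $n=3$, $M$ is isoparametric by Chang [C], and $p=\frac15$ by [GL, Theorem 2.2 and Corollary 2.4]. So let $n\ge4$. Suh and Yang [SY] proved that then $S>\frac{10}7n$. Thus $s:=1-n/S>\frac3{10}$.

Write $\xi=\nabla\varphi$ and $q=\langle\psi^2\rangle$. By (2.1) and (2.2),
$$\langle|\xi|^2\rangle=np,\qquad\langle|A\xi|^2\rangle=Sq,\qquad(n+1)p+q=1,$$
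and $q=(n-1)(1-\delta)p$ for some $\delta\in[0,1]$. Hence
$$2np=(1-\alpha\delta/2)^{-1}.\tag{6.5}$$

Let $f_3=\operatorname{tr}A^3$. Since $S$ is constant, the Codazzi equation gives $\operatorname{div}A^2=0$. Integrating $\operatorname{div}(\varphi A^2\xi)$ yields $\langle f_3\varphi\psi\rangle=S(p-q)$, as in [GL]. Integrating $\operatorname{div}(f_3\psi\xi)$ then yields
$$\langle f_3A(\xi,\xi)\rangle=\langle\psi\,\nabla_\xi f_3\rangle+nS(q-p).$$

Let $B=A^2-\frac{f_3}SA-\frac SnI$. This is the component of $A^2$ orthogonal to $I$ and $A$. Since $\operatorname{tr}A$ and $S$ are constant, $\nabla_\xi f_3=3\operatorname{tr}(B\nabla_\xi A)$. The last identity becomes
$$S(S-n)(q-p)=S\langle B(\xi,\xi)\rangle+3\langle\psi\operatorname{tr}(B\nabla_\xi A)\rangle.\tag{6.6}$$

Let $\lambda_1$ be a principal curvature of largest absolute value. The norm of $B$ is at most the norm of any monic quadratic polynomial in $A$. Since $(\lambda_i-\lambda_1)^2\le2S$,
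$$|B|^2\le\sum_{i\ge2}(\lambda_i-\lambda_1)^2\Big(\lambda_i+\frac{\lambda_1}{n-1}\Big)^2\le2S\Big(S-\frac{\lambda_1^2}\alpha\Big).$$
Using $\lambda_1^2|\xi|^2\ge|A\xi|^2$, we obtain
$$\langle|B|^2|\xi|^2\rangle\le2S^2(np-q/\alpha)=2S^2np\,\delta.$$

Simons' identity gives $|\nabla A|^2=S(S-n)=sS^2$. Apply Cauchy–Schwarz to (6.6), use $q\le np$, and divide by $sS^2np$. We get
$$\frac12-\delta\le\frac{q-p}{np}\le\sqrt{2\delta}\,\Big(\frac1s+\frac3{\sqrt s}\Big)\le9\sqrt{2\delta}.$$
This is false for $\delta\le\frac1{700}$. So $\delta>\frac1{700}$. Since $\alpha\ge\frac34$, (6.5) gives $2np>1+\frac3{5600}>1+\frac1{2000}$. ∎
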